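\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mThm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The moduli space of asymptotically conical Spin(7)-manifolds:\\ a short proof}
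\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehmann proved that the torsion-free Spin(7)-structures on a given manifold which
approach a given cone at a generic rate $\nu\in(-4,0)$ form an orbifold modulo
decaying diffeomorphisms, and he computed its dimension. We give a short proof.
Unobstructedness and the count of closed anti-self-dual 4-forms both follow from one
linear lemma, and the slice theorem is proved directly by an estimate along radial
lines. That estimate also shows that all stabilisers are trivial, so the moduli space
is always a manifold.
\end{abstract}

\section{Introduction}

A Riemannian 8-manifold with holonomy in Spin(7) is Ricci-flat, and its geometry is
encoded in a closed 4-form $\psi$. It is \emph{asymptotically conical} (AC) of rate
$\nu<0$ if $\psi$ approaches the 4-form of a cone like $r^\nu$. Examples with full
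holonomy were found by Bryant--Salamon \cite{BS} and by Lehmann \cite{Leh2}. This
article is concerned with the moduli space $\cM_\nu$ of such structures on a fixed
manifold, with fixed cone and rate, modulo diffeomorphisms which decay to the identity.

\begin{mThm*}
Let $(M,\psi)$ be an AC Spin(7)-manifold of generic rate $\nu\in(-4,0)$ whose
asymptotic cone is not Euclidean space. Then $\cM_\nu$ is a smooth manifold. Its
dimension is the sum of two topological invariants of $M$ and of the dimensions of
finitely many eigenspaces of $*d$ on 3-forms of type $27$ on the link of the cone.
\end{mThm*}

The precise statement is Theorem \ref{thm:main}. With ``orbifold'' in place of
``manifold'', and with the same hypotheses and dimension formula, it is the main theorem
of Lehmann \cite{Leh}. His work follows that of Joyce \cite{Joyce} on compact
manifolds, of Nordstr\"om \cite{Nor} on asymptotically cylindrical ones, and of
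Karigiannis--Lotay \cite{KL} on $\mathrm G_2$-conifolds.

Our proof is shorter for three reasons. First, we work with closed forms throughout and
prescribe their self-dual parts (Lemma \ref{lem:key}). This makes the deformation problem
unobstructed and determines how the space of closed anti-self-dual forms grows with the
rate. In particular the rate $-4$ takes one paragraph. In \cite{Leh} this rate is treated
by computing the kernel of $d+d^*$ on the cone in all degrees at two rates and comparing
indices. Secondly, we separate true deformations of the cone from trivial ones without
classifying homogeneous harmonic 1-forms or Killing fields (Proposition \ref{prop:cone}).
Thirdly, we do not appeal to a general slice theorem or to a Banach manifold of
diffeomorphisms. An ordinary differential equation along radial lines bounds, uniformly,
how far an isometry can move points (Lemma \ref{lem:radial}). The action is therefore
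free and proper, and the inverse function theorem does the rest. The only substantial
analytic input is the Fredholm theory of Lockhart--McOwen \cite{LM}. No result of
\cite{Leh} is used.

Several ideas are borrowed. Writing nearby Spin(7)-structures as a graph is due to Joyce,
and fixing the gauge with the Dirac operator to Nordstr\"om. The exchange of a coexact
form for an exact one in Lemma \ref{lem:key}, and the use of the type $8$ part of a
primitive in Proposition \ref{prop:cone}, come from \cite{Leh}. Proving properness by
compactness of isometries goes back to Ebin \cite{Ebin}, and the proof of Proposition
\ref{prop:free} is the classical ``no small subgroups'' argument. Lemma \ref{lem:radial}
is in the spirit of the uniqueness of asymptotically flat charts, see \cite{Bar}. For
asymptotically locally conical $\mathrm G_2$-manifolds of rate in $(-3,-1)$,
Foscolo--Haskins--Nordstr\"om \cite{FHN2} recently obtained a smooth moduli space and
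showed that a symmetry is determined by its action at infinity. For the latter they use a
different method, a canonical foliation of the end in the manner of Biquard--Hein.

\section{Preliminaries}

\subsection{Spin(7)-geometry}

For the following standard facts see \cite{Joyce}. Let $\psi_0$ be the standard 4-form on
$\R^8$, with stabiliser Spin(7). A 4-form on an oriented 8-manifold is a
\emph{Spin(7)-structure} if in some oriented frame at each point it equals $\psi_0$. It
determines a metric $g$ and splittings
\[
\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21},\quad
\Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48},\quad
\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\quad
\Lambda^4_-=\Lambda^4_{35},
\]
where $\Lambda^3_8=\{Y\hk\psi\}$. We write $\pi_\pm$, $\pi_{27}$, etc.\ for the
projections. The infinitesimal action $a\mapsto a\cdot\psi_0$ of
$\mathfrak{gl}(8,\R)=\R\oplus\Lambda^2_7\oplus\Lambda^2_{21}\oplus S^2_0$ kills
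$\Lambda^2_{21}$ and maps the other summands isomorphically onto $\Lambda^4_1$,
$\Lambda^4_7$ and $\Lambda^4_{35}$. So near $\psi_0$ the orbit is the graph of a smooth
equivariant map $\Theta$ from a ball in $\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{35}$
to $\Lambda^4_{27}$, vanishing to second order at $0$. Thus, for pointwise small $\gamma$,
\begin{equation}\label{eq:graph}
\psi+\gamma\ \text{is a Spin(7)-structure}\quad\Longleftrightarrow\quad
\pi_{27}\gamma=\Theta(\gamma-\pi_{27}\gamma).
\end{equation}

The structure is \emph{torsion-free} if $d\psi=0$. Then $\psi$ is parallel, $g$ is
Ricci-flat, the Hodge Laplacian $\Delta$ preserves the splittings, and
$\Delta(Y\hk\psi)=(\nabla^*\nabla Y)\hk\psi$. For a vector field $X$ the form
$\cL_X\psi=d(X\hk\psi)=(\nabla X)\cdot\psi$ has no component of type $27$. Put
\[
DX=\pi_{1+7}\,\cL_X\psi .
\]
Then $DX=0$ if and only if $\cL_X\psi$ is anti-self-dual. The operator $D$ is the Dirac
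operator on negative spinors, under parallel identifications of the bundles. Indeed, its
symbol and Clifford multiplication are both equivariant surjections from
$\R^8\otimes\R^8$, with kernel $\Lambda^2_{21}\oplus S^2_0$. With the spinor metric on the
target, the Lichnerowicz formula gives
\begin{equation}\label{eq:lich}
D^*D=\nabla^*\nabla,\qquad DD^*=\nabla^*\nabla .
\end{equation}

\subsection{AC Spin(7)-manifolds}

Let $\Sigma$ be a closed connected 7-manifold with a $\mathrm G_2$-structure $\varphi$
satisfying $d\varphi=4*\varphi$. The cone $C=(0,\infty)\times\Sigma$ carries the
torsion-free Spin(7)-structure $\psi_C=r^3dr\wedge\varphi+r^4*\varphi$, with metric
$g_C=dr^2+r^2g_\Sigma$. We assume that $C$ is not Euclidean space, that is, $\Sigma$ is not
the unit sphere. The vector field $V=r\partial_r$ satisfies $\nabla V=\id$. A tensor or
spinor $u$ on $C$ is \emph{homogeneous of rate $\lambda$} if $\nabla_Vu=\lambda u$.

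Let $M$ be a connected 8-manifold, identified once and for all with
$(R,\infty)\times\Sigma$ outside a compact set. A complete torsion-free Spin(7)-structure
$\psi$ on $M$ is \emph{AC of rate $\nu$} if $|\nabla^j(\psi-\psi_C)|=O(r^{\nu-j})$ for all
$j\ge0$. Its metric is not flat, because a complete flat manifold with Euclidean volume
growth is $\R^8$. Fix a smooth function $\rho\ge1$ equal to $r$ far out, and a cut-off
function $\chi$ supported on the end and equal to $1$ far out.

The metric $\hat g=\rho^{-2}g$ is asymptotically cylindrical, so it has bounded geometry.
Let $\hat d$ be its distance function. A \emph{unit chart} at $x$ is a normal coordinate
chart for $\hat g$ of a fixed small radius, rescaled to the ball $B_2\subset\R^8$. In it
$\rho(x)^{-2}g$, its inverse and $\rho(x)^{-4}\psi$ are bounded with all derivatives,
uniformly in $x$. For a tensor $u$ with $p$ covariant and $q$ contravariant indices, the
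$\cC^{k,\alpha}_\lambda$-norm is the supremum over all unit charts of the
$C^{k,\alpha}$-norm of $\rho^{q-p-\lambda}u$. Here $\alpha\in(0,1)$ is fixed. The norms
$\cC^k_\lambda$ are defined likewise. Their intersection $\cC^\infty_\lambda$ consists of
the tensors with $|\nabla^ju|=O(\rho^{\lambda-j})$ for all $j$.

\subsection{Analysis on AC Spin(7)-manifolds}

Let $P$ be $d+d^*$, acting on forms of all degrees, or $D$. Let $\cK_P(\lambda)$ be the
finite-dimensional space of solutions of $Pu=0$ on $C$ which are homogeneous of rate
$\lambda$. The rate $\lambda$ is \emph{critical} if $\cK_P(\lambda)\ne0$. Critical rates
form a discrete set. Write $\ker P_\lambda$ for the kernel of $P$ in $\cC^\infty_\lambda$
on $M$. By interior estimates it contains every solution which is $O(\rho^\lambda)$.

We use the following results of \cite{LM}. For H\"older spaces see
\cite[Appendix B]{FHN1}, in particular Theorem B.11 and Proposition B.12. No logarithms or
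complex rates occur. The reason is that, on the cone, $P$ is a bundle isomorphism composed
with $\nabla_{\partial_r}+r^{-1}B$ for a self-adjoint elliptic operator $B$ on $\Sigma$.

\begin{theorem}\label{thm:LM}
\begin{enumerate}
\item[(i)] If $\lambda$ is not critical, then
$P\colon\cC^{k+1,\alpha}_\lambda\to\cC^{k,\alpha}_{\lambda-1}$ is Fredholm, and its image
is the annihilator of $\ker P^*_{-7-\lambda}$ under the $L^2$-pairing. Kernel and index are
constant between critical rates. As the rate increases through a critical value $\lambda$,
the index increases by $\dim\cK_P(\lambda)$.
\item[(ii)] Let $\lambda\in\R$ and let $\varepsilon>0$ be small. Every
$u\in\ker P_{\lambda+\varepsilon}$ has a unique \emph{leading term}
$u_0\in\cK_P(\lambda)$ such that $u-\chi u_0\in\cC^\infty_{\lambda-\varepsilon}$.
\end{enumerate}
\end{theorem}

From now on $\nu\in(-4,0)$, and we make the genericity assumption of \cite{Leh}:
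\begin{equation}\label{eq:generic}
\text{no non-zero harmonic form on $C$ is homogeneous of rate $\nu$ or $\nu+1$.}
\end{equation}
Then $\nu$ and $\nu+1$ are not critical for $d+d^*$ or for $D$. Also $\nu\ne-1$, since
constants are harmonic.

\begin{lemma}\label{lem:dirac}
\begin{enumerate}
\item[(i)] Let $u$ be a tensor or spinor on $C$, homogeneous of rate $\mu$, with
$\nabla^*\nabla u=0$. If $-6<\mu<0$, then $u=0$. If $\mu=0$, then $u$ is parallel.
\item[(ii)] The map $D\colon\cC^{k+1,\alpha}_{\nu+1}\to\cC^{k,\alpha}_\nu$ is surjective, and
$\dim\ker D_{\nu+1}=\sum_{-4<\lambda<\nu}\dim\cK_D(\lambda+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $\langle\nabla^*\nabla u,u\rangle=0$ over $\{r=1\}$ gives
$\int|\nabla^\Sigma u|^2=\mu(\mu+6)\int|u|^2$, where $\nabla^\Sigma$ is the tangential part
of $\nabla$. This proves (i). If $Du=0$ or $D^*u=0$ on $M$, then $|u|^2$ is subharmonic by
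\eqref{eq:lich}, so $u$ vanishes if it decays. Hence $D$ is surjective at non-critical
rates greater than $-7$. It is bijective at the rate $-3$, which is non-critical by (i).
Now apply the index formula.
\end{proof}

\subsection{Closed 4-forms with prescribed self-dual part}

Let $\cZ^{k,\alpha}_\mu$, $k\geq1$, be the Banach space of closed 4-forms in
$\cC^{k,\alpha}_\mu$, and let $\cH_\mu$ be the subspace of anti-self-dual ones. These are
also coclosed, so $\cH_\mu$ is a finite-dimensional subspace of $\ker(d+d^*)_\mu$.

\begin{lemma}\label{lem:key}
Suppose that $\mu>-4$ and that $\mu+1$ is not critical for $d+d^*$. Then every
$\sigma\in\cC^{k,\alpha}_\mu(\Lambda^4_+)$ can be written as
\[
\sigma=\pi_+(d\beta+h),\qquad \beta\in\cC^{k+1,\alpha}_{\mu+1}(\Lambda^3),\quad
h\in\cC^\infty_{-8-\mu}(\Lambda^4),\quad dh=0 .
\]
In particular $\pi_+\colon\cZ^{k,\alpha}_\mu\to\cC^{k,\alpha}_\mu(\Lambda^4_+)$ has a bounded
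right inverse.
\end{lemma}

\begin{proof}
Let $N=\ker(d+d^*)_{-8-\mu}$. As $-8-\mu<-4<\mu$, we have
$N\subset L^2\cap\cC^\infty_\mu$. Elements $n\in N$ are closed, because integration by
parts gives $\|dn\|_{L^2}^2=-\langle dn,d^*n\rangle_{L^2}=0$. Choose $n\in N$ such that
$\sigma-n$ is $L^2$-orthogonal to $N$. By Theorem \ref{thm:LM}(i),
$\sigma=(d+d^*)\tau+n$ with $\tau\in\cC^{k+1,\alpha}_{\mu+1}$. In degree four this reads
$\sigma=d\tau_3-*d{*\tau_5}+n_4$. Since $\pi_+*=\pi_+$, we can take $\beta=\tau_3-*\tau_5$
and $h=n_4$. The last claim follows because the kernel $\cH_\mu$ is finite-dimensional.
\end{proof}

\section{The moduli space is a manifold}

Let $\cX_\nu$ be the set of torsion-free Spin(7)-structures in $\psi+\cC^\infty_\nu$. We
give it the $\cC^{1,\alpha}_\nu$-topology. Remark \ref{rem:top} shows that the Sobolev
topologies of \cite{Leh} lead to the same moduli space. Let $\cD_{\nu+1}$ be the group
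generated by the flows of (time-dependent) vector fields in $\cC^\infty_{\nu+1}$, and put
$\cM_\nu=\cX_\nu/\cD_{\nu+1}$.

A diffeomorphism $\Phi$ \emph{has rate $\nu$} if, in unit charts far out, $\Phi-\id$ and all
its derivatives are $O(\rho^\nu)$. Such diffeomorphisms form a group, which acts boundedly
on all weighted spaces and preserves $\cX_\nu$. For a vector field $X$ put
$e_X(x)=\exp^{\hat g}_xX(x)$. This is a diffeomorphism if $X$ is small in $\cC^1_1$. We use
only two properties of $\cD_{\nu+1}$. Its elements have rate $\nu$, by Gr\"onwall's
inequality in unit charts. And it contains $e_X$ whenever $X\in\cC^\infty_{\nu+1}$ is small
in $\cC^1_1$, as the isotopy $e_{tX}$ shows.

\subsection{The action is free and proper}

In the next two lemmas $\cY\subset\cX_\nu$ is compact in the $\cC^\infty_\nu$-topology,
$\psi_1,\psi_2\in\cY$, and $\Phi$ is a $C^2$-diffeomorphism with $\Phi^*\psi_1=\psi_2$.
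Constants depend on $\cY$, but not on $\psi_1$, $\psi_2$ or $\Phi$. Let $g_i$ be the metric
of $\psi_i$, and $\Gamma_i$ its Christoffel symbols in a unit chart. Note that
$\Gamma_1-\Gamma_2=O(\rho^\nu)$ with all derivatives.

\begin{lemma}\label{lem:local}
If $\Phi$ maps $B_1$ into $B_2$ in a unit chart, then $u=\Phi-\id$ is smooth on $B_1$, and
for every $m$
\[
\|u\|_{C^m(B_{1/2})}\le c_m\big(\|u\|_{C^0(B_1)}+\|\Gamma_1-\Gamma_2\|_{C^m(B_1)}\big).
\]
\end{lemma}

\begin{proof}
Since $\Phi$ is an isometry, $d\Phi$ is bounded and
\begin{equation}\label{eq:affine}
\partial_i\partial_j\Phi^k=(\Gamma_2)^l_{ij}\,\partial_l\Phi^k
-(\Gamma_1)^k_{ab}(\Phi)\,\partial_i\Phi^a\partial_j\Phi^b .
\end{equation}
By induction $\Phi$ is smooth and all its derivatives are bounded. So \eqref{eq:affine} has
the form $\partial^2u=\Gamma_2-\Gamma_1+a\,u+b\,\partial u$, with $a$ and $b$ bounded in
every $C^m$. Take the trace and apply the interior Schauder estimates.
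\end{proof}

The point of the next lemma is that its constant is independent of $\Phi$.

\begin{lemma}\label{lem:radial}
If $\Phi$ has rate $\nu$, then $\hat d(x,\Phi(x))\le c\,\rho(x)^\nu$ for all $x\in M$.
\end{lemma}

\begin{proof}
No metric from $\cY$ is flat. By compactness, $g_2$ has a point $p$ in a fixed compact set
at which its curvature is bounded below in norm. The curvature of $g_1$ is $O(\rho^{-2})$,
so $\Phi(p)$ also lies in a fixed compact set. As $\Phi$ is an isometry, it follows that
$\rho\circ\Phi$ and $\rho$ are uniformly comparable. Therefore it suffices to treat the
points with $r\ge R_0$, for a large constant $R_0$.

Fix $y\in\Sigma$ and put $b(t)=\Phi(t,y)$ for $t\ge R_0$. The curve $t\mapsto(t,y)$ is a unit
speed geodesic of the cone. The connections of $g_1$ and $g_2$ differ from the cone
connection $\nabla^C$ by $O(r^{\nu-1})$. Hence $|\dot b|\le c$ and
$|\nabla^C_t\dot b|\le c\,t^{\nu-1}$. Since $\nabla^CV=\id$, the vector field
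$W=V(b)-t\dot b$ along $b$ satisfies
\[
|\nabla^C_tW|=t\,|\nabla^C_t\dot b|\le c\,t^\nu .
\]
If $\nu>-1$ we integrate from $R_0$, where $W$ is uniformly bounded. If $\nu<-1$ we integrate
from infinity, where $W\to0$ because $\Phi$ has rate $\nu$ and $W=0$ for the identity. In
both cases $|W(t)|\le c\,t^{\nu+1}$.

The dilations $\delta_a(r,y)=(ar,y)$ are isometries of the cylindrical metric $r^{-2}g_C$,
which is uniformly equivalent to $\hat g$ far out. Consider the path
$\tau\mapsto\delta_{t/\tau}(b(\tau))$ for $\tau\in[t,\infty)$. It starts at $\Phi(t,y)$, stays
at radius comparable to $t$, and converges to $(t,y)$ because $\Phi$ has rate $\nu$. Its
cylindrical speed is
\[
\frac{|W(\tau)|}{\tau\,r(b(\tau))}\le c\,\tau^{\nu-1}.
\]
So its length is at most $c\,t^\nu$.
\end{proof}

\begin{proposition}\label{prop:free}
The only diffeomorphism of rate $\nu$ which preserves $\psi$ is the identity. The map
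$X\mapsto\cL_X\psi$ is injective on $\ker D_{\nu+1}$.
\end{proposition}

\begin{proof}
Let $G$ be the group of these diffeomorphisms. By the two lemmas there is one unit chart,
far out, in which $u=\Phi-\id$ satisfies $|u|\le\frac14$ and $|du|\le\frac12$ on $B_{1/2}$ for
all $\Phi\in G$. For $z\in B_{1/4}$ we get
\[
|\Phi^2(z)-z|=|u(z)+u(\Phi(z))|\ge2|u(z)|-\tfrac12|u(z)|=\tfrac32|\Phi(z)-z| .
\]
Since $\Phi^2\in G$, the finite number $\sup_{\Phi\in G}|\Phi(z)-z|$ must be zero. An isometry
which is the identity on an open set is the identity. If $X\in\ker D_{\nu+1}$ and
$\cL_X\psi=0$, then the flow of $X$ lies in $G$, so $X=0$.
\end{proof}

\begin{proposition}\label{prop:proper}
Let $\psi_n\to\psi$ and $\psi_n'\to\psi'$ in $\cX_\nu$ in the $\cC^\infty_\nu$-topology, and
suppose that $\Phi_n^*\psi_n=\psi_n'$ with $\Phi_n\in\cD_{\nu+1}$. Then there is
$\Phi\in\cD_{\nu+1}$ with $\Phi^*\psi=\psi'$ such that, along a subsequence,
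$\Phi_n=e_{X_n}\circ\Phi$, where $X_n\in\cC^\infty_{\nu+1}$ and $X_n\to0$ in $\cC^m_1$ for
every $m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:radial}, equation \eqref{eq:affine} and the Arzel\`a--Ascoli theorem, a
subsequence of $\Phi_n$ and of $\Phi_n^{-1}$ converges smoothly on compact sets. The limit
$\Phi$ is a diffeomorphism with $\Phi^*\psi=\psi'$ and $\hat d(x,\Phi(x))\le c\rho(x)^\nu$. It
has rate $\nu$ by Lemma \ref{lem:local}. Because $\rho^\nu\to0$ at infinity,
$\Phi_n\circ\Phi^{-1}$ converges to the identity uniformly with respect to $\hat d$. This map
has rate $\nu$, so for large $n$ it equals $e_{X_n}$ with $X_n\in\cC^\infty_{\nu+1}$. Both
$\psi_n$ and $e_{X_n}^*\psi_n=(\Phi^{-1})^*\psi_n'$ converge to $\psi$, so $X_n\to0$ in
$\cC^m_1$ by Lemma \ref{lem:local}. In particular $e_{X_n}\in\cD_{\nu+1}$ for large $n$, and
therefore $\Phi\in\cD_{\nu+1}$.
\end{proof}

\subsection{Construction of the charts}

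By Proposition \ref{prop:free}, $X\mapsto\cL_X\psi$ embeds $\ker D_{\nu+1}$ in $\cH_\nu$.
Choose a complement $T$ of the image. By \eqref{eq:generic} we can fix $\nu_0\in(-4,\nu)$
such that $\cH_{\nu_0}=\cH_\nu$ and $\nu_0+1$ is not critical for $d+d^*$.

\begin{lemma}\label{lem:family}
There is a family $\psi_s\in\cX_\nu$, defined for $s$ near $0$ in $T$, such that
$s\mapsto\psi_s-\psi$ is smooth into $\cC^m_{\nu_0}$ for every $m$ and
$\psi_s-\psi=s+O(|s|^2)$.
\end{lemma}

\begin{proof}
Let $Q$ be a bounded right inverse of $\pi_+$ on $\cZ^{2,\alpha}_{\nu_0}$. By the implicit
function theorem the equation
\[
\gamma=s+Q\,\Theta(\pi_-\gamma)
\]
has a solution $\gamma(s)=s+O(|s|^2)$ in $\cZ^{2,\alpha}_{\nu_0}$ which is smooth in $s$. With
$\eta=\pi_-\gamma$ we have $\gamma=\eta+\Theta(\eta)$. So $\psi_s=\psi+\gamma(s)$ is a closed
Spin(7)-structure by \eqref{eq:graph}. Applying $\pi_-d^*$ to $d\gamma=0$ gives
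\[
\tfrac12\Delta\eta+\pi_-d^*d\,\Theta(\eta)=0 .
\]
For small $s$ this quasilinear system is uniformly elliptic in unit charts, since $D\Theta$
vanishes at $0$. Apply the interior Schauder estimates repeatedly to this system and to its
derivatives in $s$. They bound $\eta$ and all its $s$-derivatives in every $\cC^m_{\nu_0}$,
locally uniformly in $s$.
\end{proof}

\begin{proposition}\label{prop:manifold}
The space $\cM_\nu$ is a Hausdorff smooth manifold. The map $s\mapsto[\psi_s]$ is a chart
at $[\psi]$, so the dimension there is $\dim\cH_\nu-\dim\ker D_{\nu+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a product neighbourhood.} Let $\bar\cX$ be the set of Spin(7)-structures in
$\psi+\cZ^{1,\alpha}_\nu$. Near $\psi$ it is cut out by the equation \eqref{eq:graph}, whose
linearisation $\pi_{27}$ has a bounded right inverse by Lemma \ref{lem:key}. So near $\psi$
it is a Banach submanifold, with $T_\psi\bar\cX=\{\gamma\in\cZ^{1,\alpha}_\nu:\pi_{27}\gamma=0\}$.
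The map
\begin{equation}\label{eq:iso}
\cC^{2,\alpha}_{\nu+1}(TM)\oplus T\longrightarrow T_\psi\bar\cX,\qquad
(X,s)\longmapsto\cL_X\psi+s,
\end{equation}
is an isomorphism. Indeed, by Lemma \ref{lem:dirac}(ii) any $\gamma\in T_\psi\bar\cX$ can be
moved into $\cH_\nu$ by subtracting some $\cL_X\psi$, which gives surjectivity. If
$\cL_X\psi+s=0$, then $DX=0$, so $s=0$ by the choice of $T$, and $X=0$ by Proposition
\ref{prop:free}.

Now put $A(X,s)=e_X^*\psi_s\in\bar\cX$. At each point this is a smooth function of $s$ and of
$jX=(\rho^{-1}X,\nabla X)$, with derivatives bounded uniformly in unit charts. Taylor's
formula gives
\begin{equation}\label{eq:taylor}
A(X,s)=\psi_s+\cL_X\psi+E(X,s)\,jX .
\end{equation}
Here the bundle map $E(X,s)\in\cC^{1,\alpha}_0$ depends smoothly on $(X,s)$ near $0$ in
$\cC^{2,\alpha}_1\times T$, and $E(0,0)=0$. Hence $A$ is smooth on a neighbourhood of $0$ in
$\cC^{2,\alpha}_{\nu+1}\times T$, with derivative \eqref{eq:iso}. It maps a small product
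neighbourhood $\mathcal U\times U$ diffeomorphically onto an open subset of $\bar\cX$.

\emph{Step 2: the map $s\mapsto[\psi_s]$ is continuous and open on $U$.} Continuity is clear.
If $A(X,s)\in\cX_\nu$, then $X\in\cC^\infty_{\nu+1}$ by Lemma \ref{lem:local}, so
$e_X\in\cD_{\nu+1}$. For open $U'\subset U$, the set $\{[\psi_s]:s\in U'\}$ is therefore the
image of the open set $A(\mathcal U\times U')\cap\cX_\nu$. The quotient map of an action by
homeomorphisms is open.

\emph{Step 3: it is injective near $0$.} Otherwise there are $s_n\ne t_n$ tending to $0$ and
$\Phi_n\in\cD_{\nu+1}$ with $\Phi_n^*\psi_{s_n}=\psi_{t_n}$. By Propositions \ref{prop:proper}
and \ref{prop:free} we may assume that $\Phi_n=e_{X_n}$, where $X_n\in\cC^\infty_{\nu+1}$ tends
to $0$ in $\cC^{2,\alpha}_1$. Then $E(X_n,s_n)\to0$. From \eqref{eq:taylor} and Lemma
\ref{lem:family} we obtain
\[
\|\cL_{X_n}\psi+s_n-t_n\|_{\cC^{1,\alpha}_\nu}
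\le o(1)\big(\|X_n\|_{\cC^{2,\alpha}_{\nu+1}}+|s_n-t_n|\big).
\]
This contradicts the invertibility of \eqref{eq:iso}.

\emph{Step 4: the atlas.} After shrinking $U$ we have a chart at $[\psi]$. The same
construction gives a chart $t\mapsto[\psi'_t]$ at any $\psi'\in\cX_\nu$. If
$\Phi^*\psi'_{t_0}=\psi_{s_0}$ with $\Phi\in\cD_{\nu+1}$, then near $t_0$ the transition map
is the $T$-component of $A^{-1}(\Phi^*\psi'_t)$, which is smooth in $t$. Finally, suppose that
$[\psi]$ and $[\psi']$ have no disjoint neighbourhoods. Then $[\psi_{s_n}]=[\psi'_{t_n}]$ for
some $s_n,t_n\to0$, and $[\psi]=[\psi']$ by Proposition \ref{prop:proper}.
\end{proof}

\begin{remark}\label{rem:top}
Take any finer topology on $\cX_\nu$ in which the families $\psi_s$ are continuous. It
induces the same topology on $\cM_\nu$, because the identity map is continuous in one
direction by definition and in the other by the charts. This applies to the
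$\cC^\infty_\nu$-topology. It also applies to the topology of \cite{Leh}, given by the
(possibly infinite) distance
\[
\|\psi_1-\psi_2\|_{L^2_{l,\nu}}^2=\sum_{j\le l}\int_M
|\rho^{j-\nu}\nabla^j(\psi_1-\psi_2)|^2\rho^{-8},\qquad l\ge6,
\]
since $\cC^l_{\nu_0}\subset L^2_{l,\nu}\subset\cC^{1,\alpha}_\nu$. In that topology $\cX_\nu$ is
a disjoint union of separable metric spaces, which $\cD_{\nu+1}$ permutes. Hence every
component of $\cM_\nu$ is second countable.
\end{remark}

\section{Computation of infinitesimal deformations}

Let $\cK_-(\lambda)$ be the space of closed anti-self-dual 4-forms on $C$ which are homogeneous
of rate $\lambda$. A homogeneous anti-self-dual form can be written as
$\eta=r^{\lambda+4}(r^{-1}dr\wedge\zeta-*\zeta)$ with $\zeta\in\Omega^3(\Sigma)$. It is closed
if and only if
\begin{equation}\label{eq:link}
d\zeta=-(\lambda+4)*\zeta,\qquad d*\zeta=0 .
\end{equation}
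For $\lambda\ne-4$ the second equation follows from the first, and Cartan's formula gives
$d(V\hk\eta)=(\lambda+4)\eta$.

In what follows $\varepsilon>0$ is small. In particular $2\varepsilon<|\nu|$, and
$\lambda+1\pm\varepsilon$ are not critical for $d+d^*$. The leading term of a form in
$\cH_{\lambda+\varepsilon}$ is a 4-form. It is anti-self-dual on $C$, because the Hodge stars of
$g$ and $g_C$ differ by $O(r^\nu)$. So Theorem \ref{thm:LM}(ii) gives a linear map
\begin{equation}\label{eq:lead}
\cH_{\lambda+\varepsilon}\longrightarrow\cK_-(\lambda)\quad\text{with kernel }
\cH_{\lambda-\varepsilon}.
\end{equation}

\subsection{The rate $-4$}

Let $\Upsilon^4\colon H^4(M,\R)\to H^4(\Sigma,\R)$ be restriction to the end, and let
$(\cH^4_-)_{L^2}$ be the space of square-integrable closed anti-self-dual 4-forms.

\begin{proposition}\label{prop:four}
The map $\cH_{-4+\varepsilon}\to\im\Upsilon^4$, $\eta\mapsto\Upsilon^4[\eta]$, is surjective
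with kernel $(\cH^4_-)_{L^2}$.
\end{proposition}

\begin{proof}
By interior estimates $(\cH^4_-)_{L^2}\subset\cH_{-4+\varepsilon}$. The leading term of
$\eta\in\cH_{-4+\varepsilon}$ is $r^{-1}dr\wedge\zeta-*\zeta$, where $\zeta$ is harmonic by
\eqref{eq:link}. If a 4-form is $O(r^{-4-\varepsilon})$, its integral over a fixed cycle in
$\{r\}\times\Sigma$ tends to $0$ as $r\to\infty$. Hence $\Upsilon^4[\eta]=-[*\zeta]$. This
vanishes exactly when $\zeta=0$, which is exactly when $\eta\in L^2$.

Every class in $H^4(M,\R)$ has a representative $\gamma$ which is pulled back from $\Sigma$ far
out, so that $\gamma\in\cC^\infty_{-4}$. Lemma \ref{lem:key} with $\mu=-4+\varepsilon$ gives
$\pi_+\gamma=\pi_+(d\beta+h)$, where $h$ is closed and $O(r^{-4-\varepsilon})$. Then
$\eta=\gamma-d\beta-h$ lies in $\cH_{-4+\varepsilon}$. Since $\Upsilon^4[h]=0$, we have
$\Upsilon^4[\eta]=\Upsilon^4[\gamma]$.
\end{proof}

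\subsection{Rates greater than $-4$}

\begin{proposition}\label{prop:jump}
If $\lambda>-4$, then the map \eqref{eq:lead} is surjective.
\end{proposition}

\begin{proof}
Given $\eta\in\cK_-(\lambda)$, put $\gamma=(\lambda+4)^{-1}d(\chi\,V\hk\eta)$. This form is
closed and equals $\eta$ far out, so
$\pi_+\gamma\in\cC^\infty_{\lambda+\nu}\subset\cC^\infty_{\lambda-\varepsilon}$. By Lemma
\ref{lem:key} there is $\gamma'\in\cZ^{1,\alpha}_{\lambda-\varepsilon}$ with
$\pi_+\gamma'=\pi_+\gamma$. Then $\gamma-\gamma'\in\cH_{\lambda+\varepsilon}$ has leading term
$\eta$.
\end{proof}

The $\mathrm G_2$-structure $\varphi$ splits $\Lambda^3T^*\Sigma$ into irreducible parts of
ranks $1$, $7$ and $27$. The first two are spanned by $\varphi$ and by the forms
$Y\hk*\varphi$. Define
\[
\cE(\Sigma,\varphi,\lambda)=\{\zeta\in\Omega^3_{27}(\Sigma):d\zeta=-(\lambda+4)*\zeta\}.
\]

\begin{proposition}\label{prop:cone}
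If $\lambda\in(-4,0)$, then
$\dim\cK_-(\lambda)=\dim\cE(\Sigma,\varphi,\lambda)+\dim\cK_D(\lambda+1)$.
\end{proposition}

\begin{proof}
We work on $C$. For $\eta\in\cK_-(\lambda)$ define a vector field $S\eta$, homogeneous of rate
$\lambda+1$, by
\[
\pi_8(V\hk\eta)=(S\eta)\hk\psi_C .
\]
The form $V\hk\eta$ is harmonic, because $d(V\hk\eta)=(\lambda+4)\eta$ is coclosed and
$d^*(V\hk\eta)=-V\hk d^*\eta=0$. Hence $\nabla^*\nabla S\eta=0$. By \eqref{eq:lich}, $DS\eta$ is
then annihilated by $\nabla^*\nabla$. It is homogeneous of rate $\lambda$, so it vanishes by
Lemma \ref{lem:dirac}(i). Thus $S$ maps $\cK_-(\lambda)$ to $\cK_D(\lambda+1)$.

At $r=1$ we have $V\hk\eta=\zeta$. This is orthogonal to all forms $Y\hk\psi_C$ if and only if
it has type $27$. So $\ker S\cong\cE(\Sigma,\varphi,\lambda)$, and it remains to prove that $S$
is onto. If $X\in\cK_D(\lambda+1)$, then $\cL_X\psi_C\in\cK_-(\lambda)$. By finite
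dimensionality it suffices to show that $X\mapsto S(\cL_X\psi_C)$ is injective.

We have $\cL_X\psi_C=a\cdot\psi_C$, where $a\in S^2_0$ is the symmetric part of $\nabla X$. The
map $a\mapsto\partial_r\hk(a\cdot\psi_C)$ is a $\mathrm G_2$-equivariant isomorphism
$S^2_0(\R^8)\to\Lambda^3(\R^7)$. It therefore matches the 27-dimensional summands, which are
$\{a:a(\partial_r,\cdot)=0\}$ and $\Lambda^3_{27}$. So $S(\cL_X\psi_C)=0$ implies
$a(V,\cdot)=0$. With $f=\langle X,V\rangle$ this says that
\[
0=2a(V,\cdot)=(\nabla_VX)^\flat+df-X^\flat=\lambda X^\flat+df .
\]
The function $f$ is homogeneous of rate $\lambda+2$, so evaluating on $V$ gives
$(2\lambda+2)f=0$. If $\lambda\ne-1$, then $f=0$ and hence $X=0$. If $\lambda=-1$, then
$X=\nabla f$ is parallel by Lemma \ref{lem:dirac}(i). The restriction of $f$ to $\Sigma$ then
satisfies $\operatorname{Hess}f=-fg_\Sigma$. By Obata's theorem \cite{Obata}, this equation has
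a non-zero solution only on the unit sphere, which we have excluded. So again $X=0$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:main}
Let $C$ be a Spin(7)-cone other than Euclidean space, with link $(\Sigma,\varphi)$, and let
$(M,\psi)$ be an AC Spin(7)-manifold asymptotic to $C$ with rate $\nu\in(-4,0)$. Suppose that
$\nu$ and $\nu+1$ are not critical rates of the Hodge Laplacian of $C$, in the sense of
\eqref{eq:generic}. Then $\cD_{\nu+1}$ acts freely on $\cX_\nu$, and
$\cM_\nu=\cX_\nu/\cD_{\nu+1}$ is a smooth manifold of dimension
\[
\dim\cM_\nu=\dim(\cH^4_-)_{L^2}+\dim\im\Upsilon^4
+\sum_{-4<\lambda<\nu}\dim\cE(\Sigma,\varphi,\lambda).
\]
Only the finitely many critical rates of $d+d^*$ in $(-4,\nu)$ contribute to the sum.
\end{theorem}

\begin{proof}
Propositions \ref{prop:free} and \ref{prop:manifold} hold at every point of $\cX_\nu$. So the
action is free, and $\cM_\nu$ is a manifold of dimension $\dim\cH_\nu-\dim\ker D_{\nu+1}$ at
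$[\psi]$. The space $\cH_\lambda$ changes only at critical rates of $d+d^*$, and $\nu$ is not
one of them. Propositions \ref{prop:four} and \ref{prop:jump} therefore give
\[
\dim\cH_\nu=\dim(\cH^4_-)_{L^2}+\dim\im\Upsilon^4+\sum_{-4<\lambda<\nu}\dim\cK_-(\lambda).
\]
Subtract the formula of Lemma \ref{lem:dirac}(ii) and apply Proposition \ref{prop:cone}.

Finally, by \cite{Lock} (compare \cite[Proposition 4.9]{APS}), taking cohomology classes
identifies the closed and coclosed 4-forms in $L^2$ with the image of
$H^4_{\mathrm{cs}}(M,\R)$ in $H^4(M,\R)$. Hence $\dim(\cH^4_-)_{L^2}$ is the negative index of
the intersection form on this image. The first two terms of the formula are thus topological,
and the dimension is the same at all points of $\cM_\nu$.
\end{proof}

\end{document}
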